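\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,booktabs}
\usepackage[a4paper,textwidth=15.4cm,textheight=23.2cm,centering]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\z}{\mathfrak z}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dd}{\,d}
\newcommand{\norm}[1]{\left\|#1\right\|}
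\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title[Spectral almost rigidity through the eigenfunction map]{K\"ahler spectral almost rigidity\\ through the eigenfunction map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short proof of the spectral almost-rigidity theorem conjectured by Chu--Wang--Zhang and first proved by H.~Wang: a compact K\"ahler manifold with $\Ric(\omega)\geq\omega$ and $\lambda_{n^2+3}$ close to one is biholomorphic and Gromov--Hausdorff close to $\CP^n$. No limit space is used. One Bochner identity for the Gram matrix of the eigenfunctions, integrated against different test functions, shows that the eigenfunction map approaches the minimal adjoint orbit of $\su(n+1)$. The degree formula for this map then excludes collapse and gives almost maximal volume in a single step.
\end{abstract}
\maketitle

\section{Introduction}

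\subsection{Pinching of the first eigenvalues}
All manifolds below are closed and connected. If a Riemannian $m$-manifold has $\Ric\geq m-1$, then its first nonzero eigenvalue is at least $m$, with equality only for the round sphere, by the theorems of Lichnerowicz and Obata. Petersen \cite{Petersen} and Aubry \cite{Aubry} showed that the manifold is close to the sphere as soon as sufficiently many eigenvalues are close to $m$.

For a K\"ahler manifold $(M,g,J,\omega)$ of complex dimension $n$, our conventions are
\[
 \omega=g(J\cdot,\cdot),\qquad \Delta f=g^{i\bar k}f_{i\bar k}=\tfrac12\Delta_\R f .
\]
We list the positive eigenvalues of $-\Delta$ with multiplicity as $\lambda_1\leq\lambda_2\leq\cdots$. The condition $\Ric(\omega)\geq\omega$ implies $\lambda_1\geq1$. The model is $\CP^n$ with the Fubini--Study metric $g_n$ whose K\"ahler form satisfies $\Ric(\omega_n)=\omega_n$. Its volume is denoted by $V_n$.

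Chu--Wang--Zhang \cite[Theorem~1.6]{CWZ} characterized this model by the equality $\lambda_{n^2+3}=1$, and noted that $\CP^{n-1}\times\CP^1$ rules out any smaller index. They conjectured the following stable version \cite[Conjecture~1.8]{CWZ}, which was established by Wang \cite[Theorem~1.1]{Wang}.

\begin{theorem}\label{thm:main}
Given $n\geq2$ and $\epsilon>0$, there is $\delta(n,\epsilon)>0$ with the following property. Every compact K\"ahler manifold $(M^n,\omega)$ with
\[
 \Ric(\omega)\geq\omega,\qquad \lambda_{n^2+3}(M,\omega)\leq1+\delta(n,\epsilon)
\]
is biholomorphic to $\CP^n$ and satisfies $d_{\mathrm{GH}}\bigl((M,g),(\CP^n,g_n)\bigr)<\epsilon$.
\end{theorem}

The main difficulty is that the hypotheses contain no lower volume bound. Wang's proof takes place on a possibly collapsed $\mathrm{RCD}$ limit. He uses a matrix resolvent estimate and weak convergence of Hessians to control commuting gradients, and builds an isometric group action from derivations on all eigenspaces. Continuity of Hausdorff measure and the regularity of homogeneous $\mathrm{RCD}$ spaces then make the limit a smooth manifold. Finally he reconstructs its K\"ahler structure and applies the exact rigidity theorem of \cite{CWZ}. The purpose of this paper is to prove Theorem~\ref{thm:main} without any of these steps.

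\subsection{The eigenfunction map}
We deduce Theorem~\ref{thm:main} from a sequential statement.

\begin{theorem}\label{thm:sequence}
Let $n\geq2$, and let $(M_j^n,\omega_j)$ be compact K\"ahler manifolds with $\Ric(\omega_j)\geq\omega_j$ and $\lambda_{n^2+3}(\omega_j)\to1$. Along a subsequence, $M_j$ is biholomorphic to $\CP^n$, $\Vol(M_j)\to V_n$, and there are smooth surjective maps $F_j:M_j\to\CP^n$ with
\begin{equation}\label{eq:distortion}
 \sup_{x,y\in M_j}\bigl|d(F_j(x),F_j(y))-d(x,y)\bigr|\longrightarrow0 .
\end{equation}
\end{theorem}

The eigenfunctions whose eigenvalues tend to one form a map $U_j:M_j\to\R^q$, and their Poisson brackets turn $\R^q$ into a compact Lie algebra in the limit. Let $2m_1,\dots,2m_s$ be the dimensions of the smallest nonzero adjoint orbits of its simple ideals. Two short integral estimates give
\begin{equation}\label{eq:count}
 m_1+\dots+m_s\leq n,\qquad q\leq2n+m_1^2+\dots+m_s^2 .
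\end{equation}
For $q\geq n^2+3$ this leaves only $\su(n+1)$, and $U_j(M_j)$ approaches an orbit isomorphic to $\CP^n$. The map $F_j$ is the projection of $U_j$ to that orbit. Its Jacobian is nearly a positive constant, which is at most one. Hence its degree is at least one, and the volume of $M_j$ is almost maximal.

The limiting Lie algebra, which extends Matsushima's description of the first eigenspace \cite{Matsushima}, is Wang's construction \cite[\S2.3]{Wang}. The plan of bounding its center and its semisimple part separately, and of confining the image to one orbit, is also his \cite[\S\S3.3, 5.1]{Wang}. We prove all that we need from this plan. Our argument differs in two places. First, his resolvent estimate is replaced by Lemmas~\ref{lem:nonvanishing} and~\ref{lem:center}. The latter adapts the bound of Chen and Klartag \cite[Theorem~1.5]{CK} for the Hessian of a log-concave moment map. It gives only twice Wang's sharp bound on the center, but this suffices for Theorem~\ref{thm:main}. Second, the analysis of the limit space is replaced by a degree computation, in the spirit of the spectral maps of \cite{Petersen,Aubry}. We do not reprove the further results of \cite{Wang} on collapsed limits.

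As in \cite{Wang}, the complex structure is identified by the volume gap theorem of Y.~Liu and Zhang, quoted as Theorem~\ref{thm:gap}. Everything else that we cite is textbook material.

Section~\ref{sec:eigen} derives the Bochner identity and the Lie algebra. Section~\ref{sec:count} proves \eqref{eq:count} and identifies the algebra. Section~\ref{sec:degree} computes the degree and concludes.

\section{Eigenfunctions and their Poisson brackets}\label{sec:eigen}

\subsection{Normalized estimates}
Let $\Ric(\omega)\geq\omega$. Unless another measure is indicated, integrals and $L^p$ norms on $M$ refer to the normalized volume $\mu$, a probability measure. The theorems of Bonnet--Myers and Bishop--Gromov give
\[
 \operatorname{diam}M\leq D=\pi\sqrt{2n-1},\qquad \mu(B_\rho(x))\geq(\rho/D)^{2n}\quad(0<\rho\leq D).
\]
Consequently, along any sequence of such manifolds,
\begin{equation}\label{eq:uniform}
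 \text{uniformly Lipschitz functions tending to zero in measure tend to zero uniformly.}
\end{equation}

For $\Ric\geq0$, the heat kernel at time $t$ is at most a dimensional constant divided by $\min_x\Vol B_{\sqrt t}(x)$ \cite[\S3]{LY}, and the heat semigroup satisfies the Bakry--\'Emery gradient bound \cite[\S3.2]{BGL}. Thus, for Lipschitz $f$ and $t>0$,
\begin{equation}\label{eq:heat}
 \norm{e^{t\Delta}f}_\infty\leq C(n,t)\norm f_1,\qquad
 |\nabla e^{t\Delta}f|\leq e^{t\Delta}|\nabla f|,\qquad
 \sum_ke^{-t\lambda_k}\leq C(n,t).
\end{equation}
If $-\Delta u=\lambda u$ with $\lambda\leq2$ and $\norm u_2=1$, then $u=e^\lambda e^{\Delta}u$, and therefore
\begin{equation}\label{eq:sup}
 \norm u_\infty+\norm{\nabla u}_\infty\leq C(n).
\end{equation}

\subsection{The Bochner identity for the Gram matrix}
Subscripts $i,k,l$ denote covariant derivatives in a unitary frame and are summed when repeated. For real $f$ we have $|\partial f|^2=f_if_{\bar i}=\frac12|\nabla f|^2$ and $\int f\Delta f=-\int|\partial f|^2$. Put $\theta=\Ric(\omega)-\omega\geq0$. For real $u,v$, the commutation rules
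\[
 u_{ik\bar k}=(\Delta u)_i+R_{i\bar k}u_k,\qquad v_{\bar ik\bar k}=(\Delta v)_{\bar i}
\]
give
\begin{equation}\label{eq:bochner}
 \Delta(u_iv_{\bar i})=(\Delta u)_iv_{\bar i}+u_i(\Delta v)_{\bar i}+u_iv_{\bar i}
 +\theta_{i\bar k}u_kv_{\bar i}+u_{ik}v_{\bar i\bar k}+u_{i\bar k}v_{k\bar i}.
\end{equation}
Let $-\Delta u=\lambda u$ with $\lambda>0$ and $\norm u_2=1$. Integration by parts with the second rule gives the first identity below. Integration of \eqref{eq:bochner} with $v=u$ then gives the second:
\begin{equation}\label{eq:integrated}
 \int u_{i\bar k}u_{k\bar i}=\lambda^2,\qquad
 \int\bigl(\theta_{i\bar k}u_ku_{\bar i}+u_{ik}u_{\bar i\bar k}\bigr)=\lambda(\lambda-1).
\end{equation}
In particular $\lambda_1\geq1$, that is,
\begin{equation}\label{eq:poincare}
 \int f^2-\Bigl(\int f\Bigr)^2\leq\int|\partial f|^2\qquad\text{for all smooth real }f .
\end{equation}

From now on, $(M_j,\omega_j)$ is a sequence as in Theorem~\ref{thm:sequence}. We pass to subsequences freely and usually omit the index $j$. Constants $C$ do not depend on $j$, and $o(1)$ refers to $j\to\infty$.

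We may assume that each $\lambda_k$ converges in $[1,\infty]$. By \eqref{eq:heat}, the number $q$ of indices with limit one is finite. Thus, for some $\gamma>0$,
\[
 q\geq n^2+3,\qquad \lambda_q\to1,\qquad \lambda_{q+1}\geq1+\gamma .
\]
Choose real orthonormal eigenfunctions $u_1,\dots,u_q$ for $\lambda_1,\dots,\lambda_q$, and set
\[
 U=(u_1,\dots,u_q),\qquad H_{ab}=u_{a,i}u_{b,\bar i},\qquad A_{ab}=u_{a,i\bar k}u_{b,k\bar i}.
\]
The matrix $A$ is the Gram matrix of the Hermitian complex Hessians, so it is real and symmetric. With the Poisson bracket $\{f,h\}=\ip{J\nabla f}{\nabla h}$, we have
\[
 H=G+\sqrt{-1}\,P,\qquad G_{ab}=\tfrac12\ip{\nabla u_a}{\nabla u_b},\qquad P_{ab}=\tfrac12\{u_a,u_b\}.
\]

\begin{lemma}\label{lem:basic}
The norms $\norm U_\infty$, $\norm{dU}_\infty$ and $\norm{\nabla^2U}_2$ are bounded, and
\begin{gather}
 \norm{\Delta U+U}_\infty\to0,\qquad\norm{\nabla^{2,0}U}_2\to0,\qquad\int G\to I,\label{eq:small}\\
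 \norm{(\Delta+1)G-A}_1\to0,\qquad\norm{(\Delta+1)P}_1\to0.\label{eq:key}
\end{gather}
\end{lemma}
\begin{proof}
The bounds and \eqref{eq:small} follow from \eqref{eq:sup}, \eqref{eq:integrated} and $\int G_{ab}=\lambda_a\delta_{ab}$. By \eqref{eq:bochner},
\[
 (\Delta+1)H_{ab}-A_{ab}=(2-\lambda_a-\lambda_b)H_{ab}+\theta_{i\bar k}u_{a,k}u_{b,\bar i}+u_{a,ik}u_{b,\bar i\bar k}.
\]
Since $\theta\geq0$, the Cauchy--Schwarz inequality and \eqref{eq:integrated} show that the right side tends to zero in $L^1$. Take real and imaginary parts.
\end{proof}

\subsection{The limiting algebra}
Let $e_1,\dots,e_q$ be the standard basis of $\R^q$. We may assume that the bounded numbers $\int\{u_a,u_b\}u_c$ converge to limits $\Gamma_{abc}$. Define $[e_a,e_b]=\sum_c\Gamma_{abc}e_c$.

\begin{proposition}\label{prop:algebra}
With this bracket, $\g=\R^q$ is a Lie algebra whose Euclidean inner product is invariant. Moreover,
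\begin{equation}\label{eq:closure}
 \norm{\{u_a,u_b\}-\ip U{[e_a,e_b]}}_2\longrightarrow0 .
\end{equation}
\end{proposition}
\begin{proof}
Hamiltonian vector fields are divergence-free, so $\int\{f_1,f_2\}f_3=\int f_1\{f_2,f_3\}$. Hence brackets have mean zero and $\Gamma_{abc}$ is alternating, which is the invariance.

Let $\rho$ be the component of $\{u_a,u_b\}$ orthogonal to $u_1,\dots,u_q$. It is uniformly bounded and has mean zero. The spectral gap and \eqref{eq:key} give
\[
 \gamma\int\rho^2\leq-\int\rho\,(\Delta+1)\rho=-2\int\rho\,(\Delta+1)P_{ab}\longrightarrow0 .
\]
This proves \eqref{eq:closure}. It follows that
\[
 \int\{\{u_a,u_b\},u_c\}u_d=\int\{u_a,u_b\}\{u_c,u_d\}\longrightarrow
 \ip{[e_a,e_b]}{[e_c,e_d]}=\ip{[[e_a,e_b],e_c]}{e_d}.
\]
A cyclic sum over $a,b,c$ yields the Jacobi identity.
\end{proof}

Being a Lie algebra with an invariant inner product, $\g$ splits orthogonally into its center and compact simple ideals:
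\[
 \g=\z\oplus\g_1\oplus\dots\oplus\g_s,\qquad r=\dim\z .
\]
Lemma~\ref{lem:basic}, the relation \eqref{eq:closure}, and the fact that the $u_a$ are orthonormal with mean zero all remain true after a fixed orthogonal change of basis of $\g$. We use no other property of $U$, so we may adapt the basis as convenient.

It is useful to record the limiting distribution of the values of $U$ and $dU$. Identify each $T_xM$ with $(\R^{2n},J)$ by a unitary frame depending measurably on $x$. Then $(U,dU)$ takes values in a fixed compact subset of $\g\times\operatorname{Hom}(\R^{2n},\g)$. After passing to a subsequence, there is a compactly supported probability measure $\nu$ on this vector space such that
\[
 \int_{M_j}\Phi(U,dU)\dd\mu\longrightarrow\int\Phi(\xi,L)\dd\nu\qquad\text{for every continuous }\Phi .
\]
In particular, if $\Phi=0$ $\nu$-almost everywhere, then $\Phi(U,dU)\to0$ in $L^1$. We also write $G$ for the function $\frac12LL^T$, so that $\int G\dd\nu=I$. By \eqref{eq:closure}, for $\nu$-almost every $(\xi,L)$,
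\begin{equation}\label{eq:poisson}
 \ip{JL^Tv}{L^Tw}=\ip\xi{[v,w]}\quad(v,w\in\g),\qquad\text{that is,}\qquad LJL^T=\ad_\xi .
\end{equation}

\section{Two integral estimates and the dimension count}\label{sec:count}

\subsection{Nonvanishing}
The first estimate prevents different simple ideals from being supported on different parts of the manifold. It corresponds to \cite[Corollary~3.3]{Wang}, and is obtained here by testing \eqref{eq:key} against a power of $G_{11}$.

\begin{lemma}\label{lem:nonvanishing}
For each unit vector $v\in\g$, we have $\ip\xi v\neq0$ $\nu$-almost everywhere.
\end{lemma}
\begin{proof}
Assume $v=e_1$, and put $u=u_1$ and $h=G_{11}=|\partial u|^2$. Since $h_k=u_iu_{k\bar i}+u_{ik}u_{\bar i}$, Lemma~\ref{lem:basic} gives $|\partial h|^2\leq hA_{11}$ up to an error tending to zero in $L^1$.

Fix $\tau>0$ and $0<\beta<1$, and let $w=h+\tau$. Multiply \eqref{eq:key} by the bounded function $w^{\beta-1}$ and integrate by parts:
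\[
 (1-\beta)\int w^{\beta-2}|\partial h|^2+\int w^{\beta-1}h
 =\int w^{\beta-1}A_{11}+o(1)\geq\int w^{\beta-2}|\partial h|^2+o(1).
\]
Hence $\beta\int w^{\beta-2}|\partial h|^2\leq\int w^\beta+o(1)$. Applying \eqref{eq:poincare} to $w^{\beta/2}$, we obtain
\[
 \int w^\beta-\Bigl(\int w^{\beta/2}\Bigr)^2\leq\frac{\beta^2}4\int w^{\beta-2}|\partial h|^2\leq\frac\beta4\int w^\beta+o(1).
\]
Let $j\to\infty$, then $\tau\to0$, and then $\beta\to0$. The result is $p-p^2\leq0$ for $p=\nu\{G_{11}>0\}$. Since $\int G_{11}\dd\nu=1$, we have $p>0$, and so $p=1$.

Now take $\phi(x)=\tau\arctan(x/\tau)$. Then $\int\phi'(u)h=-\int\phi(u)\Delta u\leq C\tau$. In the limit,
\[
 \int\frac{\tau^2}{\tau^2+\ip\xi v^2}\,G_{11}\dd\nu\leq C\tau .
\]
Letting $\tau\to0$ shows that $G_{11}=0$ almost everywhere on $\{\ip\xi v=0\}$. This set is therefore null.
\end{proof}

\subsection{The second moment on the center}
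Choose the basis so that $e_1,\dots,e_r$ span $\z$, and let $G_\z=(G_{ab})_{a,b\leq r}$. Norms of matrices are Hilbert--Schmidt norms unless marked otherwise. We now test \eqref{eq:key} against $G_\z$, following the scheme of \cite[\S3]{CK}.

\begin{lemma}\label{lem:center}
We have $\int|G_\z|^2\dd\nu\leq2r$.
\end{lemma}
\begin{proof}
In this proof $a,b$ range from $1$ to $r$. By \eqref{eq:closure}, $P_{ab}\to0$ in $L^2$. Hence \eqref{eq:key} gives
\[
 \int|\partial P_{ab}|^2=\int P_{ab}^2-\int P_{ab}(\Delta+1)P_{ab}\longrightarrow0 .
\]
Put $B_{abk}=u_{a,i}u_{b,k\bar i}$, which is bounded in $L^2$. We have $\partial_kH_{ab}=B_{abk}+u_{a,ik}u_{b,\bar i}$, and both $H_{ab}$ and $H_{ba}$ have real part $G_{ab}$. So both $B_{abk}$ and $B_{bak}$ differ from $\partial_kG_{ab}$ by terms tending to zero in $L^2$. Thus
\[
 \int|\partial G_\z|^2=\int\sum_{a,b}B_{abk}\overline{B_{bak}}+o(1).
\]
Introduce the tensor $\Theta_{ilk}=\sum_au_{a,i}u_{a,l\bar k}$. Regrouping the factors and applying the Cauchy--Schwarz inequality, we find pointwise
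\begin{align*}
 \sum_{a,b}B_{abk}\overline{B_{bak}}
 &=\sum_{a,b}u_{a,i}u_{b,k\bar i}u_{b,\bar l}u_{a,l\bar k}
 =\Theta_{ilk}\overline{\Theta_{lik}}\\
 &\leq|\Theta|^2=\sum_{a,b}H_{ab}A_{ab}=\sum_{a,b}G_{ab}A_{ab}.
\end{align*}
On the other hand, multiplying \eqref{eq:key} by $G_{ab}$ and integrating gives
\[
 \int\sum_{a,b}G_{ab}A_{ab}=\int|G_\z|^2-\int|\partial G_\z|^2+o(1).
\]
Therefore $2\int|\partial G_\z|^2\leq\int|G_\z|^2+o(1)$. Since $\int G_\z\to I$, inequality \eqref{eq:poincare} for each entry gives $\int|\partial G_\z|^2\geq\int|G_\z|^2-r+o(1)$. The last two inequalities prove the lemma.
\end{proof}

\subsection{Identification of the algebra}
For a compact simple Lie algebra $\mathfrak h$, define $m(\mathfrak h)$ by
\[
 2m(\mathfrak h)=\min_{0\neq\xi\in\mathfrak h}\rank\ad_\xi .
\]

\begin{lemma}\label{lem:table}
Let $m=m(\mathfrak h)$. Either $\mathfrak h\simeq\su(m+1)$ and $\dim\mathfrak h=m^2+2m$, or $\dim\mathfrak h\leq m^2+1$.
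\end{lemma}
\begin{proof}
For $\xi$ in the closed positive Weyl chamber, $\frac12\rank\ad_\xi$ counts the positive roots not vanishing on $\xi$. Hence $m$ is the least number of positive roots lost when one node is deleted from the Dynkin diagram. The root tables \cite[Plates~I--IX]{Bourbaki} give
\[
\begin{array}{c|cccccccc}
 \mathfrak h&A_l&B_l,\,C_l\ (l\geq2)&D_l\ (l\geq4)&G_2&F_4&E_6&E_7&E_8\\ \hline
 m&l&2l-1&2l-2&5&15&16&27&57\\
 \dim\mathfrak h&l^2+2l&2l^2+l&2l^2-l&14&52&78&133&248
\end{array}
\]
and the assertion can be read off.
\end{proof}

\begin{proposition}\label{prop:su}
The algebra $\g$ is isomorphic to $\su(n+1)$, and $\rank\ad_\xi=2n$ $\nu$-almost everywhere.
\end{proposition}
\begin{proof}
Put $m_\alpha=m(\g_\alpha)$ and $m=\sum_\alpha m_\alpha$. Apply Lemma~\ref{lem:nonvanishing} to one unit vector in each $\g_\alpha$. For almost every $(\xi,L)$, every simple component of $\xi$ is then nonzero, so $\rank\ad_\xi\geq2m$.

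The form $\ip\xi{[\cdot,\cdot]}$ is nondegenerate on $[\xi,\g]$. By \eqref{eq:poisson}, $L^T[\xi,\g]$ is therefore a symplectic subspace of $\R^{2n}$ of dimension at least $2m$. Again by \eqref{eq:poisson}, $L^T\z$ is an isotropic subspace of its symplectic complement. Hence
\[
 m\leq n,\qquad\rank G_\z=\dim L^T\z\leq n-m\quad\nu\text{-a.e.}
\]
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:center},
\[
 r^2=\Bigl(\int\tr G_\z\dd\nu\Bigr)^2\leq(n-m)\int|G_\z|^2\dd\nu\leq2r(n-m).
\]
Thus $r\leq2(n-m)$, and Lemma~\ref{lem:table} gives \eqref{eq:count}:
\[
 q\leq2(n-m)+\sum_\alpha(m_\alpha^2+2m_\alpha)=2n+\sum_\alpha m_\alpha^2 .
\]

Since $q\geq n^2+3$, we get $\sum m_\alpha^2\geq(n-1)^2+2$. If $s\geq2$, then $1\leq m_1\leq n-1$ and
\[
 \sum_\alpha m_\alpha^2\leq m_1^2+(n-m_1)^2\leq(n-1)^2+1,
\]
which is impossible. Hence $s=1$, $m=m_1=n$ and $r=0$. Now $\g$ is simple of dimension at least $n^2+3$, so $\g\simeq\su(n+1)$ by Lemma~\ref{lem:table}. Finally, $\rank\ad_\xi\leq2n$ almost everywhere by \eqref{eq:poisson}.
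\end{proof}

\section{Degree and almost rigidity}\label{sec:degree}

\subsection{The image orbit}
We now have $q=n(n+2)$. An invariant inner product on a compact simple algebra is unique up to scale. We may therefore identify $\g$ isometrically with the traceless skew-Hermitian matrices, with $|\xi|^2=-\tr\xi^2$, so that $[v,w]=\kappa(vw-wv)$ for some $\kappa>0$. Put $R^2=(n+1)(n+2)$ and
\[
 \OO_\pm=\Bigl\{\pm\sqrt{-1}\,R\Bigl(zz^*-\frac I{n+1}\Bigr):z\in\C^{n+1},\ |z|=1\Bigr\}.
\]
These two copies of $\CP^n$ are disjoint because $n\geq2$.

\begin{lemma}\label{lem:orbit}
After passing to a subsequence, there is $\OO\in\{\OO_+,\OO_-\}$ such that $\operatorname{dist}(U,\OO)\to0$ uniformly. For $\nu$-almost every $(\xi,L)$, we have $\xi\in\OO$ and $L(\R^{2n})=T_\xi\OO$.
\end{lemma}
\begin{proof}
Almost everywhere, $\ad_\xi=LJL^T$ has rank $2n$, so $L(\R^{2n})=[\xi,\g]$. This space is orthogonal to $\xi$, whence $L^T\xi=0$. Thus $\nabla|U|^2=2(dU)^TU$ tends to zero in $L^2$. Since $\int|U|^2=q$, inequality \eqref{eq:poincare} gives $|\xi|^2=q$ almost everywhere.

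If the eigenvalues of $\xi$ have multiplicities $n_1,n_2,\dots$, then $\rank\ad_\xi=(n+1)^2-\sum n_k^2$. This equals $2n$ only for the multiplicities $1$ and $n$. Together with $|\xi|^2=q$, it follows that $\xi\in\OO_+\cup\OO_-$. By \eqref{eq:uniform}, $\operatorname{dist}(U,\OO_+\cup\OO_-)\to0$ uniformly. Connectedness of $M_j$ selects one of the two orbits, and the tangent space of that orbit at $\xi$ is $[\xi,\g]$.
\end{proof}

Tangent vectors to $\OO_\pm$ have the form $\pm\sqrt{-1}R(yz^*+zy^*)$ with $y\perp z$. Such a vector has squared Euclidean length $2R^2|y|^2$, while its squared length for $g_n$ is $2(n+1)|y|^2$. So the metric induced on $\OO=\CP^n$ is $(n+2)g_n$. Also, $\ad_\xi$ acts on these vectors by $y\mapsto\mp\sqrt{-1}\kappa Ry$. Thus $\ad_\xi=\kappa R\,J_\OO$ on $T_\xi\OO$, for an orthogonal complex structure $J_\OO$. We orient $\CP^n$ by $J_\OO$.

Let $\pi$ be the nearest-point projection of a closed tubular neighborhood onto $\OO$. For large $j$, define
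\[
 F_j=\pi\circ U_j:(M_j,g_j)\longrightarrow(\CP^n,g_n).
\]
These maps are smooth and uniformly Lipschitz.

\subsection{Degree and volume}
We use the following result, rescaled to our normalization.

\begin{theorem}[Y.~Liu--Zhang {\cite[Theorem~1.3 and Appendix]{Zhang}}]\label{thm:gap}
There is $\eta(n)>0$ such that every compact K\"ahler manifold $(M^n,\omega)$ with $\Ric(\omega)\geq\omega$ and $\Vol(M)\geq V_n-\eta(n)$ is biholomorphic to $\CP^n$.
\end{theorem}

\begin{proposition}\label{prop:degree}
For large $j$, the manifold $M_j$ is biholomorphic to $\CP^n$ and $\deg F_j=1$. Moreover, $\Vol(M_j)\to V_n$, and
\begin{equation}\label{eq:almostisometry}
 \Jac F_j\longrightarrow1,\qquad|dF_j|_\op\longrightarrow1\qquad\text{in }L^1 .
\end{equation}
\end{proposition}
\begin{proof}
The signed Jacobian and the operator norm of $dF_j=d\pi\circ dU$ are continuous functions of $(U,dU)$. By Lemma~\ref{lem:orbit}, $d\pi_\xi\circ L=L$ $\nu$-almost everywhere. These two functions therefore agree almost everywhere with the determinant and the operator norm of
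\[
 K=(n+2)^{-1/2}L:\R^{2n}\longrightarrow T_\xi\OO ,
\]
where $T_\xi\OO$ carries the Euclidean norm of $\g$. By \eqref{eq:poisson},
\[
 KJK^T=tJ_\OO,\qquad t=\frac{\kappa R}{n+2}>0 .
\]
Thus $t^{-1/2}K$ is symplectic, and $\det K=t^n$. The arithmetic--geometric mean inequality gives $|K|^2\geq2nt$, with equality only if $K^TK=tI$. Since
\begin{equation}\label{eq:energy}
 \int|K|^2\dd\nu=\frac2{n+2}\int\tr G\dd\nu=\frac{2q}{n+2}=2n,
\end{equation}
we obtain $t\leq1$.

As $\Jac F_j\to t^n$ in $L^1(\mu)$, the degree formula reads
\begin{equation}\label{eq:degree}
 V_n\deg F_j=\bigl(t^n+o(1)\bigr)\Vol(M_j).
\end{equation}
The right side is positive for large $j$, so the integer $\deg F_j$ is at least one. Hence $\liminf\Vol(M_j)\geq V_n$. By Theorem~\ref{thm:gap}, $M_j$ is biholomorphic to $\CP^n$ for large $j$.

On $\CP^n$ we can write $[\omega_j]=a_j[\omega_n]$. Since $[\Ric(\omega_j)]=[\omega_n]$, the Ricci bound gives $a_j\leq1$, and thus $\Vol(M_j)\leq V_n$. Now \eqref{eq:degree} forces $t=1$, $\deg F_j=1$ and $\Vol(M_j)\to V_n$. Finally, \eqref{eq:energy} shows that equality holds in $|K|^2\geq2n$ almost everywhere. So $K^TK=I$, which gives \eqref{eq:almostisometry}.
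\end{proof}

\subsection{Distances}
At this point, Gromov--Hausdorff convergence could be quoted from the almost-maximal-volume theorem of Datar--Seshadri--Song \cite{DSS}. The maps $F_j$ allow a direct proof. Its second half pushes functions forward to functions of bounded variation, a device familiar from Lipschitz--volume rigidity; compare \cite{Zust}.

\begin{proposition}\label{prop:distance}
The maps $F_j$ satisfy \eqref{eq:distortion}.
\end{proposition}
\begin{proof}
Take arbitrary points $x_j,y_j\in M_j$. It suffices to show that $d(F_j(x_j),F_j(y_j))-d(x_j,y_j)$ tends to zero along a subsequence of any given subsequence.

For the upper bound, let $h_j=d(F_j(x_j),F_j(\cdot))$. Then $|\nabla h_j|\leq|dF_j|_\op$ almost everywhere. By \eqref{eq:heat} and \eqref{eq:almostisometry},
\[
 |\nabla e^{\tau\Delta}h_j|\leq1+C(n,\tau)\,\bigl\||dF_j|_\op-1\bigr\|_1=1+o(1)
\]
for each fixed $\tau>0$. The same then holds for $\tau=\tau_j$, if $\tau_j\to0$ slowly enough. The spectral expansion gives $\|h_j-e^{\tau_j\Delta}h_j\|_2^2\leq\tau_j\norm{\partial h_j}_2^2\to0$. By \eqref{eq:uniform}, $h_j-e^{\tau_j\Delta}h_j\to0$ uniformly. Hence
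\[
 d(F_j(x_j),F_j(y_j))=h_j(y_j)-h_j(x_j)\leq d(x_j,y_j)+o(1).
\]

For the lower bound we integrate with respect to Riemannian volume, on both $M_j$ and $\CP^n$. This does not affect \eqref{eq:almostisometry}, since $\Vol(M_j)\to V_n$. Let $f_j=d(x_j,\cdot)$. At regular values $p$ of $F_j$, put
\[
 N_j(p)=\#F_j^{-1}(p),\qquad
 \tilde f_j(p)=\sum_{x\in F_j^{-1}(p)}\operatorname{sgn}\bigl(\Jac F_j(x)\bigr)f_j(x).
\]
By the area formula, $\tilde f_j$ is bounded in $L^1$. For every smooth $(2n-1)$-form $\sigma$ on $\CP^n$, the area formula and Stokes' theorem give
\[
 \Bigl|\int_{\CP^n}\tilde f_j\,d\sigma\Bigr|
 =\Bigl|\int_{M_j}df_j\wedge F_j^*\sigma\Bigr|
 \leq\int_{M_j}|dF_j|_\op^{2n-1}\,|\sigma|\circ F_j
 \leq\int_{\CP^n}|\sigma|+o(1)\norm\sigma_\infty .
\]
In the last step we replaced $|dF_j|_\op^{2n-1}$ by $\Jac F_j$, using \eqref{eq:almostisometry}, and applied $\deg F_j=1$. The term $o(1)$ does not depend on $\sigma$. Thus $\tilde f_j$ is bounded in $BV(\CP^n)$, and a subsequence converges in $L^1$ to a function $\tilde f$ \cite[\S5.2]{EG}. The limit satisfies $|\int\tilde f\,d\sigma|\leq\int|\sigma|$ for all $\sigma$, so it has a $1$-Lipschitz representative.

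Since the degree is one, $N_j\geq1$, and
\[
 \int_{\CP^n}(N_j-1)=\int_{M_j}\bigl(|\Jac F_j|-\Jac F_j\bigr)\longrightarrow0 .
\]
Where $N_j=1$, the function $\tilde f_j$ equals the value of $f_j$ at the unique preimage. Elsewhere $N_j\leq2(N_j-1)$. Another application of the area formula gives
\[
 \int_{M_j}|f_j-\tilde f\circ F_j|\,|\Jac F_j|
 \leq\int_{\CP^n}|\tilde f_j-\tilde f|+C\int_{\CP^n}(N_j-1)\longrightarrow0 .
\]
By \eqref{eq:almostisometry} and \eqref{eq:uniform}, $f_j-\tilde f\circ F_j\to0$ uniformly. Hence
\[
 d(x_j,y_j)=f_j(y_j)-f_j(x_j)\leq d(F_j(x_j),F_j(y_j))+o(1).\qedhere
\]
\end{proof}

\subsection{Conclusion of the proofs}
\begin{proof}[Proof of Theorem~\ref{thm:sequence}]
Combine Propositions~\ref{prop:degree} and~\ref{prop:distance}. The maps $F_j$ are surjective because they have degree one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that no $\delta$ works for some $n$ and $\epsilon$. Then there are counterexamples $M_j$ with $\lambda_{n^2+3}\leq1+1/j$. Along the subsequence of Theorem~\ref{thm:sequence}, they are biholomorphic to $\CP^n$. By surjectivity and \eqref{eq:distortion}, their Gromov--Hausdorff distance to $(\CP^n,g_n)$ tends to zero. So they are not counterexamples for large $j$.
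\end{proof}

\end{document}
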